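\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Succ}{succ}
\DeclareMathOperator{\Min}{min}
\DeclareMathOperator{\Max}{max}
\DeclareMathOperator{\Diff}{diff}
\DeclareMathOperator{\Cycl}{Cycl}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\Ptime}{\mathsf{P}}
\newcommand*{\Np}{\mathsf{NP}}

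\title{Discrete Temporal CSPs without Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
    We give a short, elementary proof of the complexity classification of constraint satisfaction problems (CSPs) for finite-signature first-order reducts of $(\Z,<)$.
    The classification is due to Bodirsky, Martin and Mottet, and its proof was recently corrected and simplified by Pieper.

    Our argument works with the sets of differences that primitive positive formulas can define.
    It needs no saturated models, no compactness and no theorems of universal algebra.
    Unless the problem is the CSP of a finite structure or of a first-order reduct of $(\Q,<)$, we either solve it by elementary propagation or reduce graph 3-coloring to it.
\end{abstract}

\section{Introduction}
An instance of the constraint satisfaction problem $\Csp(\Gamma)$ of a relational structure $\Gamma$ is a finite conjunction of atomic formulas, called constraints, and the task is to decide whether it has a solution in $\Gamma$.
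For finite $\Gamma$ this problem is in $\Ptime$ or $\Np$-complete, as shown by Bulatov~\cite{bulatov2017} and Zhuk~\cite{zhuk2020}.
Bodirsky and K\'ara~\cite{bodirsky2010} proved the same dichotomy for the \emph{first-order reducts} of $(\Q,<)$, that is, for the structures on $\Q$ whose relations have first-order definitions in $(\Q,<)$.

First-order reducts of $(\Z,<)$ can also measure distances.
Combining constraints and projecting away auxiliary variables may determine a distance that no single constraint determines.
\begin{example}
    Suppose we can express $y-x\in S$ for $S=\{1,3\}$.
    Paths of constraints express sums and differences of such sets, and parallel constraints express intersections.
    Since $S\cap(S+S+S)=\{3\}$ and $S\cap(\{3\}-S-S)=\{1\}$, we can express the successor relation $y=x+1$.
\end{example}
Bodirsky, Dalmau, Martin, Mottet and Pinsker~\cite{bodirsky2016} classified the CSPs of the locally finite first-order reducts of $(\Z,\Succ)$, and Bodirsky, Martin and Mottet~\cite{bodirsky2018} extended the classification to all finite-signature first-order reducts of $(\Z,<)$.
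Apart from the two classes above, there are two sources of tractability: preservation by a modular min or max, and Horn definability.
All remaining problems are $\Np$-complete.
Pieper~\cite{pieper2026} found and repaired several errors in the original argument, and his proof is the simplest one we know of.
It passes to a saturated model, where compactness turns information about endomorphisms into definability.
For hardness it draws on the theorems of Schaefer and of Hell and Ne\v{s}et\v{r}il, the dichotomy for smooth digraphs, cyclic and weak near-unanimity polymorphisms, and the description of the endomorphism monoids of reducts of $(\Q,<)$.
For tractability it uses Zhuk's theory of singleton algorithms.

In this paper we prove the full classification (Theorem~\ref{thm:classification}) without these tools.
We use quantifier elimination for $(\Z,<)$ and the $\Np$-hardness of 3-coloring~\cite{karp1972}.
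The dichotomies for finite structures and for reducts of $(\Q,<)$ are quoted in the first two cases of the theorem, just as in~\cite{pieper2026}, and are used nowhere else.

We keep the plan of~\cite{bodirsky2016,bodirsky2018}, which is to reduce to structures that can express the successor relation.
Three changes shorten the proof.
First, we carry out this reduction with the minimal non-empty sets of differences that can be expressed, in place of endomorphisms (Section~\ref{sec:successor}).
Second, once $y-x\in\{0,d\}$ can be expressed, one small construction gives hardness unless all expressible relations are closed under maxima of tuples that are congruent modulo $d$, or all are closed under such minima (Section~\ref{sec:hard}).
Third, a single lemma on moving coordinates apart yields both the Horn case and the modular case (Section~\ref{sec:blocks}).
We never have to ask whether $<$ can be expressed, which is the question behind the main error in~\cite{bodirsky2018} and behind Section~7 of~\cite{pieper2026}.
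Ideas taken from earlier proofs are credited where they occur.
The further results of~\cite{pieper2026}, on uniform algorithms, infinite signatures, the triangular lattice and regular trees, are not treated here.

\paragraph*{Notation}
We write $\N=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$.
Operations, inequalities and congruences apply to tuples $\bar a=(a_1,\dots,a_k)$ componentwise, and congruence modulo $0$ is equality.
The \emph{translates} of $\bar a$ are the tuples $\bar a+t=(a_1+t,\dots,a_k+t)$.
For $I\subseteq[k]$, the tuple $\one_I$ is $1$ on $I$ and $0$ elsewhere.
For $S,T\subseteq\Z$ we put $S+T=\{s+t\mid s\in S,\ t\in T\}$, $-S=\{-s\mid s\in S\}$ and $\Diff_S=\{(x,y)\in\Z^2\mid y-x\in S\}$, so that $\Succ=\Diff_{\{1\}}$.
A binary operation $f$ \emph{preserves} a relation $R$ if $f(\bar a,\bar b)\in R$ for all $\bar a,\bar b\in R$, and it preserves a structure if it preserves all its relations.

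Throughout, $\Gamma$ is a finite-signature first-order reduct of $(\Z,<)$.
\emph{Definable} means first-order definable in $(\Z,<)$ without parameters.
\emph{PP-definable} means definable in $\Gamma$ by a primitive positive (pp) formula, that is, by a conjunction of constraints and equalities with some variables existentially quantified.
The \emph{mirror image} of $\Gamma$ is its image under $x\mapsto-x$, which is a first-order reduct of $(\Z,<)$ with the same CSP.

\section{Gaps and difference sets}\label{sec:gaps}
All the model theory we need is contained in the following standard fact; see, for example, \cite[Section~2]{bodirsky2018}.
\begin{fact}
    Every definable relation is defined by a Boolean combination of inequalities $x_j-x_i\leq c$ with $c\in\Z$.
\end{fact}
We call $q\in\N$ a \emph{threshold} for a relation if it has such a definition in which always $|c|\leq q$.
Every larger number is then a threshold too.
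A threshold for $\Gamma$ is a common threshold for its relations.
A \emph{gap} of a tuple is the difference between two consecutive elements of its set of entries, and the gap is \emph{long} if it exceeds the threshold under consideration.
\begin{observation}\label{obs:gaps}
    Let $q$ be a threshold for $R$ and let $\bar a\in R$.
    If for all $i,j$ the numbers $a_j-a_i$ and $b_j-b_i$ are equal, both greater than $q$, or both less than $-q$, then $\bar b\in R$.
    In particular, we may translate $\bar a$, and resize its long gaps provided that they stay long, without leaving $R$.
\end{observation}
\begin{lemma}\label{lem:np}
    Let $q$ be a threshold for $\Gamma$.
    An instance that has a solution with at most $n$ distinct values has a solution in $[n(q+1)]$.
    In particular, $\Csp(\Gamma)\in\Np$.
\end{lemma}
\begin{proof}
    Shrink every long gap of the solution to $q+1$ and translate its least value to $1$.
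\end{proof}
\begin{definition}
    A set $S\subseteq\Z$ is a \emph{difference set} of $\Gamma$ if $\Diff_S$ is pp-definable.
    For $R\subseteq\Z^k$, $i,j\in[k]$, $\bar a\in\Z^k$ and $I\subseteq[k]$ let
    \[D_{ij}(R)=\{b_j-b_i\mid\bar b\in R\}\qquad\text{and}\qquad L(R,\bar a,I)=\{t\in\Z\mid\bar a+t\one_I\in R\}.\]
\end{definition}
The set $\{0\}$ is a difference set, and if $S$ and $T$ are difference sets, then so are $S\cap T$, $S+T$ and $-S$.
If $R$ is pp-definable, then $D_{ij}(R)$ is a difference set, because $R$ is closed under translation.

For definable $R$, Observation~\ref{obs:gaps} shows that $L(R,\bar a,I)$ is \emph{eventually constant}: it contains all or none of the sufficiently large integers, and all or none of the sufficiently small ones.
Since $S=L(\Diff_S,(0,0),\{2\})$, every difference set is eventually constant.

\section{PP-Defining successor}\label{sec:successor}
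In this section we reduce the classification to reducts that pp-define $\Succ$.
We distinguish two cases, according to whether some finite difference set has a non-zero element.
The first lemma adapts the minimal counterexample argument of~\cite[Proposition~11]{pieper2026} from endomorphisms of a saturated model to relations on $\Z$.
\begin{lemma}\label{lem:sparse}
    If every finite difference set of $\Gamma$ is contained in $\{0\}$, then $\Csp(\Gamma)$ is the CSP of a finite structure or of a first-order reduct of $(\Q,<)$.
\end{lemma}
\begin{proof}
    Call a tuple \emph{$m$-sparse} if any two of its entries are equal or more than $m$ apart.
    Suppose first that every non-empty pp-definable relation contains an $m$-sparse tuple for every $m$.
    Then every satisfiable instance has a $q$-sparse solution, where $q$ is a threshold for $\Gamma$.
    Whether a $q$-sparse tuple lies in a relation of $\Gamma$ depends only on its order type.
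    So we get a first-order reduct of $(\Q,<)$ with the same CSP by replacing each relation $R$ of $\Gamma$ with the set of rational tuples that are ordered like some $q$-sparse tuple of $R$.

    Otherwise, let $R$ be a non-empty pp-definable relation of least arity $k$ that has no $m$-sparse tuple for some $m$.
    Increasing $m$, we may assume that it is a threshold for $R$.
    Every non-empty difference set is $\{0\}$ or infinite, so $k\geq3$.
    No tuple of $R$ has a repeated entry, since identifying the two variables would give such a relation of arity $k-1$.
    By minimality, the projection of $R$ to $[k-1]$ has a $2m$-sparse tuple, so there is $\bar a\in R$ with $a_1,\dots,a_{k-1}$ pairwise more than $2m$ apart.
    At most one of these entries is within distance $m$ of $a_k$.
    As $k\geq3$, one of them, say $a_1$, is more than $m$ away from all other entries of $\bar a$.

    Let $\phi(y_1,\dots,y_n)$ be any satisfiable instance.
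    Widening the gaps next to $a_1$ makes room for a translate of a whole solution of $\phi$.
    Hence
    \[\exists\bar y\,\Big(\phi(\bar y)\land\bigwedge_{i\in[n]}R(y_i,x_2,\dots,x_k)\Big)\]
    defines a non-empty relation.
    Its arity is $k-1$, so it contains an $m$-sparse tuple $(b_2,\dots,b_k)$.
    Since $R$ has no $m$-sparse tuple, each of the corresponding witnesses $y_i$ is within distance $m$ of some $b_j$.
    Thus $\phi$ has a solution with at most $(k-1)(2m+1)$ distinct values.
    This number does not depend on $\phi$, so by Lemma~\ref{lem:np} a finite substructure of $\Gamma$ has the same CSP as $\Gamma$.
\end{proof}
The union of all finite difference sets is a subgroup $r\Z$ of $\Z$, and Lemma~\ref{lem:sparse} covers the case $r=0$.
For $r>0$ we use the following notion.
\begin{definition}
    An \emph{atom} is an inclusion-minimal non-empty difference set.
\end{definition}
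An atom is contained in every difference set that it meets.
In particular, distinct atoms are disjoint.
\begin{lemma}\label{lem:atoms}
    Let $r>0$.
    Then all atoms are finite, and every satisfiable instance has a solution whose values all lie in atoms.
\end{lemma}
\begin{proof}
    An infinite difference set is eventually constant, so it meets $r\Z$ and hence some finite difference set.
    It follows that every non-empty difference set contains a finite atom.

    Let $R\subseteq\Z^n$ be the solution set of a satisfiable instance.
    For $i=2,\dots,n$ in turn, choose an atom $A_i\subseteq D_{1i}(R)$ and replace $R$ by $\{\bar a\in R\mid a_i-a_1\in A_i\}$.
    The relation stays non-empty and pp-definable.
    Finally, take any of its tuples and translate the first entry to $0$, which lies in the atom $\{0\}$.
\end{proof}
The next lemma restricts the shape of atoms.
Its sign argument and its comparison of two paths go back to the study of endomorphisms in~\cite[Section~3]{bodirsky2016}; see also \cite[Lemma~5.23]{bodirsky2018} and \cite[Lemma~16]{pieper2026}.
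Here they are applied to a single pp-formula.
\begin{lemma}\label{lem:extreme}
    Let $r>0$ and suppose there are infinitely many atoms.
    If $t$ is an element of greatest absolute value in a finite difference set $S$, then $\{t\}$ or $\{\pm t\}$ is a difference set.
\end{lemma}
\begin{proof}
    The case $t=0$ is trivial, so after negating $S$ if necessary we have $t=\ell r$ with $\ell>0$.
    Choose a finite difference set $T$ and $m\in\N$ with $r\in T\subseteq[-m,m]$.
    As atoms are disjoint, some atom $A$ avoids $[-m,m]$.
    Let $nr$ be an element of $A$ of least absolute value, where we may assume $n>0$ by negating $A$.
    On variables $x_0,\dots,x_{\ell n}$ impose the conditions
    \[x_{i+1}-x_i\in T,\qquad x_{i+n}-x_i\in A,\qquad x_{i+\ell}-x_i\in S,\]
    each for all $i$ for which its variables exist.
    One solution is $x_i=ir$.
    In any solution, $x_{i+n}-x_i$ lies outside $[-m,m]$ and changes by at most $2m$ when $i$ increases by one, so its sign does not depend on $i$.
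    Therefore
    \[\ell\cdot nr\leq\sum_{j=0}^{\ell-1}|x_{(j+1)n}-x_{jn}|=|x_{\ell n}-x_0|\leq\sum_{j=0}^{n-1}|x_{(j+1)\ell}-x_{j\ell}|\leq n\cdot\ell r.\]
    Equality holds throughout, so $|x_\ell-x_0|=t$.
    The possible values of $x_\ell-x_0$ thus form a difference set that contains $t$ and is contained in $\{\pm t\}$.
\end{proof}
\begin{theorem}[{cf.\ \cite[Section~5]{bodirsky2018} and \cite[Theorem~20]{pieper2026}}]\label{thm:successor}
    One of the following holds.
    \begin{enumerate}
        \item\label{item:s_finite} $\Csp(\Gamma)$ is the CSP of a finite structure.
        \item\label{item:s_rationals} $\Csp(\Gamma)$ is the CSP of a first-order reduct of $(\Q,<)$.
        \item\label{item:s_succ} $\Csp(\Gamma)$ is the CSP of a first-order reduct of $(\Z,<)$ that pp-defines $\Succ$.
        \item\label{item:s_hard} $\{\pm e,\pm2e\}$ is a difference set of $\Gamma$ for some $e>0$.
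    \end{enumerate}
\end{theorem}
\begin{proof}
    By Lemma~\ref{lem:sparse} we may assume $r>0$.
    If there are only finitely many atoms, then Lemma~\ref{lem:atoms} gives Case~\ref{item:s_finite}.
    Otherwise, every atom has the form $\{t\}$ or $\{\pm t\}$ by Lemma~\ref{lem:extreme}.

    Suppose $A=\{\pm t\}$ is an atom with $t>0$.
    By Lemma~\ref{lem:extreme}, applied to $A+A+A$, one of $\{3t\}$ and $\{\pm3t\}$ is a difference set.
    It is not the first, since $A\cap(\{3t\}+A+A)=\{t\}$ is a proper subset of $A$.
    So $A+\{\pm3t\}=\{\pm2t,\pm4t\}$ is a difference set, which is Case~\ref{item:s_hard}.

    Finally, suppose all atoms are singletons.
    Their union is then a subgroup $p\Z$ with $p>0$.
    Let $\Delta$ have the relations $\{\bar a\mid p\bar a\in R\}$, for $R$ a relation of $\Gamma$.
    It is a first-order reduct of $(\Z,<)$ because $px-py\leq c$ is equivalent to $x-y\leq\lfloor c/p\rfloor$, and $\Csp(\Delta)=\Csp(\Gamma)$ by Lemma~\ref{lem:atoms}.
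    By the same lemma, a pp-definition of $\Diff_{\{p\}}$ in $\Gamma$ can be satisfied with all its variables, free and quantified, in $p\Z$.
    In $\Delta$ this formula therefore defines a non-empty subset of $\Succ$, which by translation is all of $\Succ$.
    This is Case~\ref{item:s_succ}.
\end{proof}

\section{Tractable cases}\label{sec:tractable}
We give a direct algorithm for each of the two tractable classes.
Neither requires $\Gamma$ to pp-define $\Succ$.

\subsection{Modular min and max}
\begin{definition}
    For $d>0$, let $\Max_d(a,b)$ be $\max(a,b)$ if $a\equiv b\pmod d$, and $a$ otherwise.
    Define $\Min_d$ in the same way from $\min$.
\end{definition}
As in~\cite{bodirsky2016}, we treat residues separately and then use arc consistency, which solves max-closed constraints by an argument of Jeavons and Cooper~\cite{jeavons1995}.
Pieper observed that this needs an additional justification when $\Gamma$ is not locally finite.
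The following weak form of \cite[Lemma~31]{pieper2026} is enough.
In this subsection all congruences are modulo $d$, and coordinates $i,j$ of a relation $R$ are \emph{linked} if all elements of $D_{ij}(R)$ are congruent.
This is an equivalence relation.
\begin{lemma}\label{lem:shift}
    Let $R\subseteq\Z^k$ be definable and preserved by $\Max_d$, let $\bar a\in R$, and let $I$ be a union of classes of linked coordinates.
    Then $\bar a+t\one_I\in R$ for all sufficiently large $t$.
\end{lemma}
\begin{proof}
    For $d=1$ there is only one class, so let $d>1$.
    Let $\mathcal F$ consist of the sets $J\subseteq[k]$ with $\bar a+t\one_J\in R$ for all large $t$.
    Since $L(R,\bar a,J)$ is eventually constant, it suffices to test large $t\in d\N$.

    For every $\bar b\in R$, the set $J(\bar b)=\{i\mid a_i\equiv b_i\}$ is in $\mathcal F$.
    Indeed, translating $\bar b$ by a multiple of $d$, we may assume $\bar b\leq\bar a$, and then
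    \[\bar a+t\one_{J(\bar b)}=\Max_d\big(\bar a,\Max_d(\bar b,\bar a)+t\big)\in R\qquad\text{for all }t\in d\N.\]
    The family $\mathcal F$ is closed under unions, because $\Max_d(\bar a+t\one_J,\bar a+t\one_K)=\bar a+t\one_{J\cup K}$ for $t\in d\N$.
    It is closed under complements, because $[k]\setminus K=J(\bar a+t\one_K)$ for $t\not\equiv0$.
    If $i$ and $j$ are not linked, then some $\bar b\in R$ has $b_i=a_i$ and $b_j\not\equiv a_j$, so $J(\bar b)$ contains $i$ but not $j$.
    Thus the Boolean algebra $\mathcal F$ separates every $i\in I$ from every $j\notin I$, and so $I\in\mathcal F$.
\end{proof}
\begin{proposition}\label{prop:modular_tractable}
    If $\Gamma$ is preserved by $\Min_d$ or $\Max_d$ for some $d>0$, then $\Csp(\Gamma)\in\Ptime$.
\end{proposition}
\begin{proof}
    Passing to the mirror image if necessary, assume that $\Max_d$ preserves $\Gamma$.
    Consider an instance with $n$ variables, and reject it if it uses an empty relation.
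    For each constraint $R(y_1,\dots,y_k)$ and all linked $i,j$, record the congruence $y_j-y_i\equiv c$ that the constraint implies.
    Solve this system by propagating residues along the connected components of its graph.
    Reject if it has no solution, and otherwise fix any solution $\rho$.

    If the instance has a solution $s$, then $s-\rho$ is constant modulo $d$ on each component.
    By Lemma~\ref{lem:shift}, adding any sufficiently large number to $s$ on one component gives another solution.
    Correcting one component after the other, we obtain a solution congruent to $\rho$.
    Shrinking its long gaps and translating it, both by multiples of $d$, brings it into $[n(q+d)]$, where $q$ is a threshold for $\Gamma$.

    So give each variable $y$ the list of all values in $[n(q+d)]$ congruent to $\rho(y)$.
    Repeatedly delete a value from the list of a variable if some constraint on that variable cannot be satisfied from the current lists using that value.
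    This takes polynomial time and loses no solution within the lists, so we reject if a list becomes empty.
    Otherwise, assigning to each variable the largest value left in its list solves the instance.
    To see this, take a constraint and choose, for each of its variables, a satisfying tuple from the lists that gives this variable its largest value.
    These tuples are congruent, so their maximum satisfies the constraint.
\end{proof}

\subsection{Horn relations}
An \emph{equation} is a formula $y-x=c$ with $c\in\Z$.
A \emph{Horn clause} is an implication whose premise is a possibly empty conjunction of equations and whose conclusion is an equation or $\bot$.
A \emph{first-order Horn reduct} of $(\Z,\Succ)$ is a structure on $\Z$ whose relations are defined by finite conjunctions of Horn clauses.
Their tractability is due to~\cite{bodirsky2018}, and the algorithm is the usual unit propagation.
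\begin{proposition}\label{prop:horn_tractable}
    If $\Gamma$ is a first-order Horn reduct of $(\Z,\Succ)$, then $\Csp(\Gamma)\in\Ptime$.
\end{proposition}
\begin{proof}
    A consistent set $E$ of equations fixes the differences inside each connected component of its graph and lets the components be translated independently.
    So graph search decides whether $E$ is consistent and whether it implies a given equation.

    Replace the constraints of an instance by their clauses and start with $E=\emptyset$.
    While $E$ implies the premise of some clause but not its conclusion, add the conclusion to $E$, and reject if it is $\bot$ or makes $E$ inconsistent.
    Each clause is used at most once, and every solution of the instance satisfies $E$.
    If the procedure does not reject, take a solution of $E$ whose components are far apart.
    Among the equations in the instance it satisfies exactly those implied by $E$, and hence it satisfies every clause.
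\end{proof}

\section{Hard cases}\label{sec:hard}
All our hardness results come from one graph, whose connection with 3-coloring was noted in~\cite{bodirsky2016} and is also used in \cite[Lemma~22]{pieper2026}.
\begin{lemma}\label{lem:coloring}
    If $\{\pm e,\pm2e\}$ is a difference set of $\Gamma$ for some $e>0$, then $\Csp(\Gamma)$ is $\Np$-complete.
\end{lemma}
\begin{proof}
    The graph $(\Z,\Diff_{\{\pm e,\pm2e\}})$ contains the triangle $0,e,2e$ and is properly colored by $x\mapsto\lfloor x/e\rfloor\bmod3$.
    So a finite graph maps homomorphically to it if and only if it is 3-colorable.
    Replacing each edge by the pp-definition reduces 3-coloring to $\Csp(\Gamma)$, which is in $\Np$ by Lemma~\ref{lem:np}.
\end{proof}
For the rest of this section, assume that $\Gamma$ pp-defines $\Succ$.
Then pp-formulas may use terms $x+c$ with $c\in\Z$, and translates of difference sets are difference sets.
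We may even use integer constants when defining difference sets.
Indeed, if $R$ is pp-definable with constants, replace each constant $c$ by $z+c$, for one new existentially quantified variable $z$.
The resulting formula defines the set of all translates of tuples in $R$, so each $D_{ij}(R)$ is a difference set.
\begin{definition}
    Let $d>0$.
    A relation $R$ is \emph{$d$-max-closed} if $\max(\bar a,\bar b)\in R$ for all $\bar a,\bar b\in R$ with $\bar a\equiv\bar b\pmod d$.
    Define \emph{$d$-min-closed} in the same way from $\min$.
\end{definition}
This asks less than preservation by $\Max_d$, since it concerns only tuples that are congruent in every coordinate.
The next proof enlarges a relation until a missing tuple has neighbors in it, an idea that also occurs in \cite[Lemma~49]{pieper2026}.
Enlarging it in one direction only leads to a binary Boolean clause, and two such clauses give a disequality, in the spirit of Schaefer~\cite{schaefer1978}.
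\begin{proposition}\label{prop:hard}
    Suppose $\Gamma$ pp-defines $\Succ$ and has the difference set $\{0,d\}$, where $d>0$.
    Then all pp-definable relations are $d$-max-closed, or all are $d$-min-closed, or $\{\pm d,\pm2d\}$ is a difference set.
\end{proposition}
\begin{proof}
    Suppose the first two alternatives fail.
    Take a pp-definable $R$ and congruent $\bar a,\bar b\in R$ with $\max(\bar a,\bar b)\notin R$, and let
    \begin{align*}
        B&=\{\bar u\mid\bar u\equiv\bar a\ (\mathrm{mod}\ d)\text{ and }\min(\bar a,\bar b)\leq\bar u\leq\max(\bar a,\bar b)\},\\
        Q&=\{\bar u\in B\mid\bar u\leq\bar v\text{ for some }\bar v\in R\cap B\}.
    \end{align*}
    Every progression $\{0,d,\dots,nd\}$ is a difference set, being a sum of copies of $\{0,d\}$.
    Hence $B$, the order on $B$, and $Q$ are pp-definable with constants.
    Since $\max(\bar a,\bar b)\notin Q$, there is a minimal $\bar u\in B\setminus Q$.
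    It is neither below $\bar a$ nor below $\bar b$, so $u_i>a_i$ and $u_j>b_j$ for some $i,j$.
    Here $i\neq j$, because $\bar u\leq\max(\bar a,\bar b)$.
    Lowering $u_i$, $u_j$ or both by $d$ gives a smaller tuple of $B$, which lies in $Q$.
    Therefore
    \[\{(x,y)\in\{0,d\}^2\mid\bar u+(x-d)\one_{\{i\}}+(y-d)\one_{\{j\}}\in Q\}=\{0,d\}^2\setminus\{(d,d)\}\]
    is pp-definable with constants.
    With the order reversed, the same construction turns a relation that is not $d$-min-closed into $\{0,d\}^2\setminus\{(0,0)\}$.
    The intersection of the two is $\{(0,d),(d,0)\}$, so $\{\pm d\}$ is a difference set, and so is its translate $\{0,2d\}$.

    Now consider the conditions
    \[x_1-x_0,\ x_2-x_1,\ x_3-x_2\in\{0,d\}\qquad\text{and}\qquad x_2-x_0,\ x_3-x_1\in\{0,2d\}.\]
    They say that the three steps are all $0$ or all $d$.
    Hence $\{0,3d\}$ is a difference set, and so is $\{0,3d\}+\{0,d\}+\{-2d\}=\{\pm d,\pm2d\}$.
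\end{proof}
\begin{example}
    Let $\Cycl$ be defined by $x<y<z\lor y<z<x\lor z<x<y$.
    The structure $(\Z,\Succ,\Cycl)$ is Pieper's counterexample to a lemma of~\cite{bodirsky2018}, and it needs no special treatment here.
    The formula $\Cycl(x-1,y,x+2)$ defines $\Diff_{\{0,1\}}$, and $\Cycl$ contains $(0,1,2)$ and $(2,0,1)$ but neither their maximum nor their minimum.
    So the CSP is $\Np$-complete by Proposition~\ref{prop:hard} and Lemma~\ref{lem:coloring}.
\end{example}

\section{Moving blocks apart}\label{sec:blocks}
It remains to show that the reducts for which Proposition~\ref{prop:hard} gives no hardness belong to the classes of Section~\ref{sec:tractable}.
\begin{definition}
    The \emph{modulus} of $\Gamma$ is the least $d>0$ for which $\{0,d\}$ is a difference set, and $0$ if there is no such $d$.
\end{definition}
Throughout this section we assume the following.
\begin{equation}\tag{$*$}\label{eq:standing}
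    \begin{gathered}
        \text{$\Gamma$ pp-defines $\Succ$ and has modulus $d\neq1$;}\\
        \text{if $d>1$, then all pp-definable relations are $d$-max-closed.}
    \end{gathered}
\end{equation}
All congruences are modulo $d$.
If $R$ is pp-definable, then every $L(R,\bar a,I)$ is a difference set: substitute $y+a_i$ for the $i$-th variable of $R$ if $i\in I$, and $x+a_i$ otherwise.
\begin{lemma}\label{lem:cofinite}
    A difference set with two incongruent elements is cofinite, and it equals $\Z$ if $d>1$.
    In particular, this holds for every difference set containing $0$ and $1$.
\end{lemma}
\begin{proof}
    If $d>1$, then every difference set $S$ is convex within each residue class.
    Indeed, if $s\leq t\leq s'$ are congruent and $s,s'\in S$, then $(0,t)$ is the maximum of the congruent pairs $(0,s),(t-s',t)\in\Diff_S$.
    So for $d>1$ the only cofinite difference set is $\Z$.

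    Suppose a difference set $S$ has two incongruent elements and is not cofinite.
    Being eventually constant, it is bounded on one side, so after negating and translating we may assume $\min S=0$.
    Let $s$ be the least element of $S\setminus d\Z$.
    If two elements of $S$ add up to $s$, then both lie in $[0,s]$ and one lies outside $d\Z$, so they are $0$ and $s$.
    Hence $S\cap(\{s\}-S)=\{0,s\}$ is a difference set.
    By the definition of the modulus, $1<d<s$.
    But then the difference set $\{0,s,2s,\dots,ds\}$ contains $0$ and $ds$ and omits $d$, contrary to convexity.
\end{proof}
As a consequence, the order between distant entries of a tuple is irrelevant.
Given a threshold $q$, call an equation $x_j-x_i=c$ \emph{short} if $|c|\leq q$.
\begin{lemma}\label{lem:order}
    Let $R\subseteq\Z^k$ be pp-definable with threshold $q$.
    If $\bar a\in R$ and $\bar b\in\Z^k$ satisfy the same short equations, then $\bar b\in R$.
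\end{lemma}
\begin{proof}
    The long gaps of $\bar a$ divide $[k]$ into \emph{clusters}, the connected components of the graph that joins $i$ and $j$ when $|a_i-a_j|\leq q$.
    The tuple $\bar b$ has the same clusters, with the same differences inside them.
    Let $I$ be a cluster.
    After widening all long gaps of $\bar a$ to at least $q+2$, we have $0,1\in L(R,\bar a,I)$.
    By Lemma~\ref{lem:cofinite} we can then move $I$ far to the right of all other clusters without leaving $R$.
    Do this for each cluster in turn, in the order in which they occur in $\bar b$ from left to right.
    The resulting tuple of $R$ has its clusters in the same order as $\bar b$, so $\bar b\in R$ by Observation~\ref{obs:gaps}.
\end{proof}
\begin{definition}
    The \emph{blocks} of a non-empty relation $R\subseteq\Z^k$ are the classes of the equivalence relation on $[k]$ that relates $i$ and $j$ when $D_{ij}(R)$ is finite.
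\end{definition}
Any two blocks can be moved far apart, by definition.
The next lemma says that this can be done for all blocks at once.
\begin{lemma}\label{lem:spread}
    Let $R\subseteq\Z^k$ be non-empty and pp-definable, and let $m\in\N$.
    Then there is $\bar g\in R$ with $|g_i-g_j|>m$ whenever $i$ and $j$ lie in different blocks.
\end{lemma}
\begin{proof}
    Differences inside blocks are bounded, so after increasing $m$ we may project $R$ to one coordinate from each block.
    Thus we assume that all blocks are singletons and use induction on $k$, for all $m$ simultaneously.
    The case $k\leq2$ is clear.
    Let $k\geq3$ and increase $m$ to a threshold for $R$.
    Call a pair of distinct coordinates \emph{close} in a tuple if their entries differ by at most $m$, and suppose that every tuple of $R$ has a close pair.

    For any $\ell\in[k]$, induction gives a tuple of $R$ whose entries outside position $\ell$ are pairwise more than $2m$ apart.
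    It has exactly one close pair, and this pair contains $\ell$.
    Since $k\geq3$, we obtain $\bar a,\bar b\in R$ whose unique close pairs are different.
    Write these pairs as $\{i,j\}$ and $\{i',j'\}$ with $j\notin\{i',j'\}$ and $j'\notin\{i,j\}$, where possibly $i=i'$, and let $I=\{j,j'\}$.

    As $d\neq1$, there is $t>3m$ with $t\not\equiv0$.
    Choose integers $u_\ell$ for $\ell\notin I$ that are pairwise more than $2t$ apart, and put
    \[u_j=u_i+(a_j-a_i),\qquad u_{j'}=u_{i'}+(b_{j'}-b_{i'})-t.\]
    In $\bar u$, every pair other than $\{i,j\}$ is at distance at least $t-2m>m$, and in $\bar u+t\one_I$ the same holds for every pair other than $\{i',j'\}$.
    So these two tuples satisfy the same short equations as $\bar a$ and $\bar b$, respectively.
    By Lemma~\ref{lem:order} we get $0,t\in L(R,\bar u,I)$, and by Lemma~\ref{lem:cofinite} this set is cofinite.
    But then, for large $s$, the tuple $\bar u+s\one_I$ lies in $R$ and has no close pair, a contradiction.
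\end{proof}
We apply the lemma first for modulus $0$.
For relations definable in $(\Z,\Succ)$, the resulting statement corresponds to \cite[Proposition~7.7]{bodirsky2018} and \cite[Lemma~55]{pieper2026}.
\begin{proposition}\label{prop:horn}
    If \eqref{eq:standing} holds with $d=0$, then $\Gamma$ is a first-order Horn reduct of $(\Z,\Succ)$.
\end{proposition}
\begin{proof}
    Let $R\subseteq\Z^k$ be a relation of $\Gamma$ with threshold $q$.
    For each set $P$ of short equations in $x_1,\dots,x_k$, let $R_P$ be the pp-definable relation consisting of the tuples of $R$ that satisfy $P$.
    If $R_P$ is empty, write down the clause $\bigwedge P\to\bot$.
    Otherwise, write down $\bigwedge P\to x_j-x_i=c$ whenever $D_{ij}(R_P)=\{c\}$.
    These finitely many Horn clauses hold on $R$.

    Conversely, let $\bar a$ satisfy them, and let $P$ be the set of all short equations true of $\bar a$.
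    Then $R_P\neq\emptyset$, and we take $\bar g\in R_P$ from Lemma~\ref{lem:spread}, applied to $R_P$ and $m=q$.
    If $\bar g$ satisfies a short equation $x_j-x_i=c$, then $D_{ij}(R_P)$ is finite, so it equals $\{c\}$ by Lemma~\ref{lem:cofinite}, and one of the clauses forces $a_j-a_i=c$.
    Hence $\bar g$ and $\bar a$ satisfy the same short equations, and $\bar a\in R$ by Lemma~\ref{lem:order}.
\end{proof}
\begin{proposition}\label{prop:modular}
    If \eqref{eq:standing} holds with $d>1$, then $\Gamma$ is preserved by $\Max_d$.
\end{proposition}
\begin{proof}
    Let $R$ be a non-empty relation of $\Gamma$ with threshold $q$.
    By Lemma~\ref{lem:cofinite}, all elements of a finite $D_{ij}(R)$ are congruent.
    So on each block, the difference of any two tuples of $R$ is constant modulo $d$.

    Call a block \emph{isolated} in $\bar u\in R$ if its entries are more than $q+1$ away from all entries outside it.
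    Isolated blocks $I_1,\dots,I_p$ can be translated independently and arbitrarily without leaving $R$.
    Indeed, $\bar u+\sum_\ell t_\ell\one_{I_\ell}\in R$ holds for all $\bar t\in\{0,1\}^p$ by Observation~\ref{obs:gaps}, and Lemma~\ref{lem:cofinite} extends the range of $t_1,\dots,t_p$ from $\{0,1\}$ to $\Z$, one after the other.

    Let $\bar a,\bar b\in R$.
    The set $J=\{i\mid a_i\equiv b_i\}$ is a union of blocks.
    By Lemma~\ref{lem:spread} there is $\bar g\in R$ in which all blocks are isolated.
    Translate them so that $\bar g\equiv\bar b$, the blocks inside $J$ lie below all entries of $\bar b$, and the other blocks lie far above all entries of $\bar b$ and far from each other.
    Then $\bar u=\max(\bar b,\bar g)\in R$ agrees with $\bar b$ on $J$, and the blocks outside $J$ are isolated in $\bar u$.
    Translate these blocks of $\bar u$ so that $u_i\equiv a_i$ and $u_i\leq a_i$ for all $i\notin J$.
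    Now $\bar u\equiv\bar a$, and so $\Max_d(\bar a,\bar b)=\max(\bar a,\bar u)\in R$.
\end{proof}

\section{Classification}\label{sec:classification}
We can now assemble the proof of the classification.
\begin{theorem}[{\cite[Theorem~4.2]{bodirsky2018}, \cite[Theorem~69]{pieper2026}}]\label{thm:classification}
    For every finite-signature first-order reduct $\Gamma$ of $(\Z,<)$ there is a structure $\Delta$ with $\Csp(\Delta)=\Csp(\Gamma)$ that satisfies one of the following.
    \begin{enumerate}
        \item\label{item:finite} $\Delta$ is finite. Every such CSP is in $\Ptime$ or $\Np$-complete by~\cite{bulatov2017,zhuk2020}.
        \item\label{item:rationals} $\Delta$ is a first-order reduct of $(\Q,<)$. Every such CSP is in $\Ptime$ or $\Np$-complete by~\cite{bodirsky2010}.
        \item\label{item:modular} $\Delta$ is a first-order reduct of $(\Z,<)$ preserved by $\Min_d$ or $\Max_d$ for some $d>0$. Every such CSP is in $\Ptime$.
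        \item\label{item:horn} $\Delta$ is a first-order Horn reduct of $(\Z,\Succ)$. Every such CSP is in $\Ptime$.
        \item\label{item:hard} $\Csp(\Delta)$ is $\Np$-complete.
    \end{enumerate}
\end{theorem}
\begin{proof}
    The tractability claims in Cases~\ref{item:modular} and~\ref{item:horn} are Propositions~\ref{prop:modular_tractable} and~\ref{prop:horn_tractable}.
    By Theorem~\ref{thm:successor} and Lemma~\ref{lem:coloring}, either one of Cases~\ref{item:finite}, \ref{item:rationals} and~\ref{item:hard} holds, or $\Csp(\Gamma)=\Csp(\Delta)$ for a first-order reduct $\Delta$ of $(\Z,<)$ that pp-defines $\Succ$.
    Let $d$ be the modulus of such a $\Delta$.
    If $d=0$, then Proposition~\ref{prop:horn} gives Case~\ref{item:horn}.

    Let $d>0$.
    If $\{\pm d,\pm2d\}$ is a difference set of $\Delta$, then Lemma~\ref{lem:coloring} gives Case~\ref{item:hard}.
    Otherwise, by Proposition~\ref{prop:hard}, the relations pp-definable in $\Delta$ are all $d$-max-closed or all $d$-min-closed.
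    We may assume the former, since the mirror image of $\Delta$ has the same CSP and the same difference sets.
    Then $\Max_d$ preserves $\Delta$, by definition if $d=1$ and by Proposition~\ref{prop:modular} if $d>1$.
    This is Case~\ref{item:modular}.
\end{proof}
\begin{corollary}
    The CSP of every finite-signature first-order reduct of $(\Z,<)$ is in $\Ptime$ or $\Np$-complete.
\end{corollary}

\end{document}
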